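\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Universality of the Low Temperature Fluctuations\\ in the Sherrington--Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
We prove that the limit law of the $N^{1/6}$ fluctuations of the Sherrington--Kirkpatrick free energy, at low temperature and zero field, is the same for every environment with a finite moment of order greater than $10/3$. The exponent $10/3$ cannot be lowered.
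\end{abstract}
\hrule
\bigskip

\section{Introduction}

Consider $N$ spins $\sigma\in\{-1,1\}^N$ at inverse temperature $\beta>0$, with no external field. The environment is an i.i.d.\ family $(\xi_{ij})_{i<j}$ such that
\begin{equation}\label{ass}
\E\xi=0,\qquad \E\xi^2=1,\qquad \E|\xi|^3<\infty ,
\end{equation}
and the free energy is
$$F_N(\beta,\xi)=\log\sum_\sigma\exp\Big(\frac{\beta}{\sqrt N}\sum_{i<j}\xi_{ij}\sigma_i\sigma_j\Big).$$
The critical point is $\beta=1$. The letter $g$ stands for the standard Gaussian environment, and we write $X^\circ=X-\E X$.

\medskip
Guerra and Toninelli \cite{GT} proved that $F_N(\beta,g)/N$ converges. Talagrand \cite{T}, for Bernoulli couplings, and then Carmona and Hu \cite{CH}, under \eqref{ass}, showed that the limit is universal. The estimate of \cite{CH} is $|\E F_N(\beta,\xi)-\E F_N(\beta,g)|\le C\sqrt N$. Chatterjee \cite{C05} later showed that two moments suffice for the limit.

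One may then ask whether the random part of the free energy is universal too. At high temperature the fluctuations are of order one, and their dependence on $\xi$ is understood \cite{ALR,CHL}. For the critical point, see \cite{DH} and the universality results of \cite{CLSX}. At low temperature, Chen and Lam \cite{CL} showed that the bound $\Var F_N=o(N)$ extends to non-Gaussian environments. The Gaussian model itself was understood only recently. Quantitative estimates are given in \cite{AL}, the exponent $1/6$ is found in \cite{O1}, and the main result of \cite{O2} reads as follows.

\medskip\noindent
{\it For every $\beta>1$, $N^{-1/3}\Var F_N(\beta,g)$ has a finite positive limit, and $F_N(\beta,g)^\circ$, divided by its standard deviation, converges in law to a nondegenerate limit.}

\medskip\noindent
We denote by $W_\beta$ the resulting limit in law of $N^{-1/6}F_N(\beta,g)^\circ$. This scale is far below the error term of \cite{CH}. We determine the moment exponent that governs its universality.

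\begin{thm}\label{t1}
Let $\beta>1$ and assume \eqref{ass}.

(i) If $\E|\xi|^\alpha<\infty$ for some $\alpha>10/3$, then $N^{-1/6}F_N(\beta,\xi)^\circ\to W_\beta$ in law.

(ii) If $\E|\xi|^\alpha=\infty$ for some $\alpha<10/3$, then there is no sequence $(x_N)$ for which $N^{-1/6}(F_N(\beta,\xi)-x_N)$ is tight.
\end{thm}

No symmetry, smoothness or further moment matching is required of $\xi$. The exponent $10/3$ plays the role that the exponent $4$ has at the spectral edge of Wigner matrices \cite{LY}. Part (ii) shows that the hypothesis of \cite{CH} does not suffice at the level of fluctuations.

The preprint \cite{O2} is used only to know that the Gaussian limit exists. The rest comes from the next two theorems, which hold at every temperature. Let $\mathcal W_1$ be the Wasserstein distance between the laws of two random variables.

\begin{thm}\label{t2}
Let $\beta>0$ and $3.3\le\alpha<4$. Assume \eqref{ass} and $\E|\xi|^\alpha<\infty$. For every $\eps>0$ there is a constant $C$ such that
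$$\mathcal W_1\big(F_N(\beta,\xi)^\circ,F_N(\beta,g)^\circ\big)\le C\,N^{1-\alpha/4+\eps}.$$
\end{thm}

\begin{thm}\label{t3}
Let $\beta>0$, assume \eqref{ass}, and set $\nu_N=N^2\,\PP(\sqrt N<|\xi|\le2\sqrt N)$. There is $c>0$ such that, whenever $\nu_N\ge1/c$,
$$\inf_{x\in\R}\PP\big(|F_N(\beta,\xi)-x|\ge c\sqrt{\nu_N}\big)\ge c .$$
\end{thm}

The value $3.3$ is merely a convenient number below $10/3$. To see where the exponents come from, suppose that the tail of $\xi$ has index $\alpha$. About $n=N^{2-\alpha/2}$ of the couplings $\beta\xi_{ij}/\sqrt N$ are then of order one. Their number fluctuates by $\sqrt n$, and $\sqrt n=N^{1/6}$ when $\alpha=10/3$. Each of them shifts the free energy by an amount that depends on the multi-overlaps, over which we have no a priori control. The replacement method of \cite{CH,C05} adds up these shifts and gives an error of order $n$. Theorem \ref{t2} says that their sum is deterministic up to $\sqrt n\,N^\eps$.

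The square root comes from Pr\'ekopa's theorem. It gives Gaussian concentration for the effect of a perturbation, provided that the system is Gaussian and all its configurations are equivalent under symmetry. Non-Gaussian couplings destroy this property. We recover it by cutting the cube into orbits, on which the number of satisfied non-Gaussian bonds of each amplitude is fixed. We then compare the orbits with one another by adding a few auxiliary Gaussian bonds, which make the whole system equivalent to a Gaussian one, and which can be removed orbit by orbit.

\section{Comparison of environments}

We write $\sigma_e=\sigma_i\sigma_j$ for a pair $e=\{i,j\}$, and $M=\binom N2$. For a function $H$ on a set $O$ of configurations, let $F_O(H)=\log\sum_{\sigma\in O}e^{H(\sigma)}$, with Gibbs average $\gb\cdot$. We drop $O$ when it is the whole cube, and we write $F(x)$ when $H=\sum_ex_e\sigma_e$. The partial derivatives of $F(x)$ are cumulants of variables bounded by $1$, hence are bounded by constants depending only on their order. Changing the signs of all the couplings at one site leaves $F(x)$ unchanged (gauge invariance).

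A \emph{test function} is a smooth $\varphi$ whose derivatives of orders $1,\dots,P$ are bounded by $1$, where $P$ is large and fixed. If $|\E\varphi(X)-\E\varphi(Y)|\le\eta$ for all test functions, then $\mathcal W_1(X,Y)\le C(1+\eta)$, as one sees by convolving a Lipschitz function with a Gaussian. Set
$$d(X,Y)=\mathcal W_1(X^\circ,Y^\circ)\le2\inf_m\mathcal W_1(X,Y+m),\qquad \nm X=\inf\{t>0:\E e^{|X|/t}\le2\}.$$
This is a norm, and $\E\max_{i\le L}|X_i|\le C\log(2L)\max_i\nm{X_i}$.

We start with two bounds on the effect of a perturbation. The first is crude but general.

\begin{lem}\label{crude}
Let $H$ be random and $H'=\sum_ix_i\sigma_{e_i}$. Suppose that, given $H$, the pairs $e_i$ and some numbers $y_i$, the $x_i$ are independent with $\E e^{tx_i}\le e^{t^2y_i^2/2}$ for all $t$. Then
$$\nm{F_O(H+H')-F_O(H)}\le C\Big(1+\Big\Vert\sum_iy_i^2\Big\Vert\Big).$$
\end{lem}

\begin{proof}
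The difference $D=\log\gb{e^{H'}}$ satisfies $e^{|D|}\le\gb{e^{H'}}+\gb{e^{-H'}}$. The conditional expectation of the right side is at most $2e^{v/2}$, where $v=\sum y_i^2$. By Jensen's inequality, $\E e^{|D|/t}\le2^{1/t}\E e^{v/2t}$ for $t\ge1$.
\end{proof}

The second replaces the variance by its square root. It is a direct consequence of Pr\'ekopa's theorem \cite{P}, which says that marginals of log-concave functions are log-concave, and we claim no novelty for it. Another use of Gaussian convexity in spin glasses can be found in \cite{Chen}.

\begin{lem}\label{prek}
Let $(H,H')$ be a centered Gaussian pair of functions on $O$, not necessarily independent. Suppose that their joint law is invariant under a group acting transitively on $O$, and let $v=\Var H'(\sigma)$. Then
$$\nm{(F_O(H+H')-F_O(H))^\circ}\le C\sqrt v,\qquad \frac{d^2}{d\tau^2}\E F_O(H+\tau H')\le v .$$
\end{lem}

\begin{proof}
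Write $(H,H')$ as a linear function of a standard Gaussian vector $g$. Fix $\sigma^0\in O$ and write $H'(\sigma^0)=u\cdot g$, so that $|u|^2=v$. The Gibbs weight $p(g)$ of $\sigma^0$ for $H+\tau H'$ is a log-concave function of $g$. By transitivity and a Gaussian shift,
$$\E\gb{e^{tH'}}_\tau=|O|\,\E\big[p(g)e^{tu\cdot g}\big]=e^{t^2v/2}q(t),\qquad q(t)=|O|\,\E p(g+tu).$$
The function $q$ is log-concave by Pr\'ekopa's theorem. Moreover $q(0)=1$ and $q'(0)=m_\tau:=\E\gb{H'}_\tau$. Hence $q(t)\le e^{tm_\tau}$, that is,
$$\E\gb{e^{t(H'-m_\tau)}}_\tau\le e^{t^2v/2}.$$
The first claim follows by applying Jensen's inequality to $\int_0^1\gb{H'-m_\tau}_\tau\,d\tau$. The second derivative is $\E[\gb{H'^2}_\tau-\gb{H'}_\tau^2]\le\E\gb{(H'-m_\tau)^2}_\tau\le v$.
\end{proof}

Next, gauge invariance disposes of the asymmetry of the environment.

\begin{lem}\label{sym}
Assume \eqref{ass}, and let $\tilde\xi$ be $\xi$ multiplied by independent uniform signs. Then $\mathcal W_1(F_N(\beta,\xi),F_N(\beta,\tilde\xi))\le C$.
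\end{lem}

\begin{proof}
Let $J=\beta\xi/\sqrt N$ and let $\varphi$ be a test function. We symmetrize the couplings one at a time. At the step concerning $e=\{i,j\}$, let $f(y)$ be the expectation of $\varphi(F)$ when $x_e=y$, and let $f_o$ be the odd part of $f$. As $\E J=0$, the error of this step is
$$|\E f_o(J)|\le CN^{-3/2}\sup|f_o'''|.$$
Let $\tilde f$ be defined like $f$, after symmetrizing all the other couplings at $i$. Symmetrization preserves two moments, so Taylor's formula applied to $\partial_e^3(\varphi\circ F)$ gives $|f'''-\tilde f'''|\le CN\cdot N^{-3/2}$. By gauge invariance at $i$, $\tilde f$ is even. Thus $|f_o'''|\le CN^{-1/2}$, and each of the $M$ steps costs $CN^{-2}$.
\end{proof}

\bigskip
We now describe a framework for sparse perturbations of $r\le3$ systems at once, in which each coupling is a vector of $\R^r$. A \emph{background} consists of i.i.d.\ centered Gaussian couplings on the $M'$ pairs of a set of at least $N/2$ sites, the other sites being isolated. An \emph{item} consists of a count $c\ge0$ and a law on $\R^r$, which is that of $\pm y\ell$ (with a uniform sign) or of $yg\ell$ (with $g$ standard normal). Here $y\in\R$ is the amplitude and $\ell\in[-2,2]^r$.

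A finite list of items can be placed on the sites of the background in two ways. In the \emph{Poisson placement}, each item chooses Poisson$(c)$ many pairs uniformly and independently. In the \emph{disjoint placement}, it chooses $\lfloor c\rfloor$ pairs, all chosen pairs being disjoint; by exchangeability it does not matter which. Each chosen pair receives an additional independent coupling with the law of its item. Let $F^P,F^D\in\R^r$ be the resulting free energies.

\begin{lem}\label{place}
If the counts $c_k$ and amplitudes $y_k$ satisfy $\sum c_k\le N/8$, the two placements can be coupled so that, for each $i\le r$,
\begin{equation}\label{perr}
\nm{F^P_i-F^D_i}\le C\Big(1+\sum_k(1+\sqrt{c_k})y_k^2+\frac1N\sum_kc_k\sum_kc_ky_k^2\Big).
\end{equation}
\end{lem}

\begin{proof}
First replace the Poisson counts by $\lfloor c_k\rfloor$. The number of bonds of item $k$ added or removed has norm at most $C(1+\sqrt{c_k})$. Then inspect the bonds in order, and move any bond that meets an earlier one to a uniformly chosen free pair. Given the past, a bond is moved with probability at most $\pi=8\sum c_k/N$. So the number of bonds of item $k$ that are moved has norm at most $C(1+\pi c_k)$. In both steps, compare the two systems with their common part by Lemma \ref{crude}.
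\end{proof}

Finally, a non-Gaussian item of small amplitude can be absorbed by Gaussian ones. Fix an integer $K\ge2$ and $\theta>0$ with $\theta^{2K}\le1/N$. We call \emph{companions} of an item $(c,\pm z\ell)$, with $|z|\le\theta$ and $c\le N$, a family of $K$ items $(w,j\theta g\ell)$, $1\le j\le K$, such that
\begin{equation}\label{comp}
A\,c\,z^4\theta^{-4}\le w\le N .
\end{equation}
The constant $A$ depends only on $K$ and is fixed in the next proof.

\begin{lem}\label{exch}
Suppose that a list contains the item $(c,\pm z\ell)$ and its companions. There are $w_j\in[0,2w]$, with $\sum_jw_jj^2=\sum_jwj^2$, for which the following holds. Delete the item, give the companions the counts $w_j$, and add to the background independent couplings with the law of $\sqrt{cz^2/M'}\,g\ell$. Then, for all $\kappa\in[-1,1]^r$ and all test functions $\varphi$, the quantities $\E\varphi(\kappa\cdot F^P)$ and $\log\E e^{\kappa\cdot F^P}$ change by at most $C$.
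\end{lem}

\begin{proof}
Solve the Vandermonde system
$$\sum_{j=1}^K(w_j-w)\,\E(j\theta g)^{2q}=cz^{2q}\one_{q\ge2},\qquad1\le q\le K .$$
After dividing by $\theta^{2q}$, the right sides are at most $c(z/\theta)^4$. Hence $|w_j-w|\le Ac(z/\theta)^4\le w$ for a suitable $A$.

Interpolate linearly the Poisson intensities and the variance of the added background. Let $\Phi$ be $\varphi(\kappa\cdot F^P)$ or $e^{\kappa\cdot F^P}$, and let $f(u)$ be the expectation of $\Phi$ when $u\ell$ is added on a uniform pair. The derivative of $\E\Phi$ along the interpolation is
$$\tfrac12cz^2f''(0)+\sum_j(w_j-w)\big(\E f(j\theta g)-f(0)\big)-c\big(\E f(\pm z)-f(0)\big).$$
The Taylor terms of order at most $2K+1$ cancel. We have $|f^{(2K+2)}(u)|\le C$ in the first case and $|f^{(2K+2)}(u)|\le Ce^{C|u|}\E\Phi$ in the second. Since $(c+w)\theta^{2K+2}\le2$, the derivative is bounded by $C$ and by $C\E\Phi$ respectively.
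\end{proof}

\section{Application to the Sherrington--Kirkpatrick model}

Until the end of the proof of Theorem \ref{t2} we set
$$n=N^{2-\alpha/2},\qquad a=N^{-\eps},\qquad J=\beta\xi/\sqrt N,$$
so that $M\E|J|^\alpha\le Cn$. We write $X\prec Y$ if $X\le Ca^{-C_0}Y$ for an \emph{absolute} constant $C_0$. The constants $C$ may depend on $\eps,\alpha,\beta$ and the law of $\xi$. We take $\eps$ so small that each of the finitely many factors $a^{-C_0}$ below is $o(n^{1/4})$, and we take $N$ large. It is enough to prove that
$$d(F_N(\beta,\xi),F_N(\beta,g))\prec\sqrt n .$$

\subsection*{Reduction to few amplitudes}

Let $p=\max(5,\lceil1/\eps\rceil)$.

\begin{prop}\label{red}
There is a list $(c_k,\pm y_k)_{k\le m}$ with integer counts, and a background of variance $s_0^2\le\beta^2/N$ on all $N$ sites, whose disjoint placement has a free energy $F^0$ with $d(F_N(\beta,\xi),F^0)\prec\sqrt n$. Moreover:
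\begin{enumerate}
\item[(a)] $m\prec1$ and $0<y_k\le\log N$;
\item[(b)] $\sum c_ky_k^4\le Cn\log N$ and $(\sum c_k)^2\prec N\sqrt n$;
\item[(c)] at most $p+1$ of the $y_k$ are $\le a$, and $\sum_{y_k>a}c_k\le Cna^{-4}$;
\item[(d)] $|Ms_0^2+\sum c_ky_k^2-M\beta^2/N|\prec n$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{sym} we may assume that $J$ is symmetric.

\emph{Capping.} We reduce each $|J_e|$ to $\min(|J_e|,\log N)$, one pair at a time. Let $e=\{i,j\}$ carry the coupling $y\ge\log N$. Then $\partial_y(F-y)=-2\gb{\one_{\sigma_e=-1}}$. Let $\eta=\sum_{l\ne i,j}x_{jl}\sigma_l$, and let $\gb\cdot_j$ be the Gibbs average with the site $j$ removed. By Jensen's inequality,
$$\gb{\one_{\sigma_e=-1}}\le e^{-2y}\frac{\gb{e^{-\sigma_i\eta}}_j}{\gb{e^{\sigma_i\eta}}_j}\le e^{-2y}\gb{e^{-2\sigma_i\eta}}_j .$$
Except with probability $Cn/N$, the other couplings at $j$ are bounded by $1$, and on this event the expectation of the last bracket is bounded. So $\E\gb{\one_{\sigma_e=-1}}\le Ce^{-2y}+Cn/N$. Integrating in $y$ and summing over $e$, we see that capping lowers $F$ by $\sum_e(|J_e|-\log N)_+$, up to an $L^1$ error $C(1+n^2/N)\le C$. This sum has variance at most $Cn$. Capping therefore costs $C\sqrt n$ in the distance $d$, and it lowers $M\E J^2$ by at most $Cn$. From now on $|J|\le\log N$.

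\emph{Poisson placement.} Let $b=a\,n^{-1/(12-2\alpha)}$. Define a measure $\Pi$ on $[b,\log N]$ and a variance $s_0^2\ge0$ by
$$\Pi=M\,\PP(|J|\in\cdot\,,\,|J|>b)+Mb^{-4}\E[J^4;|J|\le b]\,\delta_b,\qquad s_0^2=\E J^2-\frac1M\int y^2d\Pi .$$
Let $J'$ be $s_0g$ plus an independent sum of jumps with uniform signs, whose sizes form a Poisson process of intensity $\Pi/M$. Its generator is
$$\mathcal Lf(x)=\tfrac12s_0^2f''(x)+M^{-1}\int\big(\E f(x\pm y)-f(x)\big)\,d\Pi(y).$$
Suppose that the derivatives of $f$ of orders $1$ to $6$ are bounded. Then $(\mathcal Lf)''=O(1/N)$, so integration along the semigroup gives $\E f(J')=f(0)+\mathcal Lf(0)+O(N^{-2})$. By the choice of $\Pi$ and $s_0$,
$$\E f(J)=f(0)+\mathcal Lf(0)+O\big(b^2\,\E[J^4;|J|\le b]\big).$$
Replacing all the $J_e$ by copies of $J'$ thus costs $C(1+nb^{6-\alpha})\le C\sqrt n$.

We have $\int y^4d\Pi\le Cn\log N$ and $\Pi((a,\infty))\le Cna^{-4}$. The total mass of $\Pi$ is at most $Cnb^{-\alpha}\prec n^{(12-\alpha)/(12-2\alpha)}$. With $\gamma=4-\alpha$, the square of this power of $n$ is at most $N\sqrt n$ exactly when $\gamma^2+10\gamma\le8$. This holds because $\gamma\le0.7$.

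\emph{Quadrature.} Cut $[b,\log N]$ at the multiples of $a$. By Carath\'eodory's theorem, on each piece we may replace $\Pi$ by a measure with at most $p+1$ atoms and the same moments of orders $0,\dots,p-1$. Interpolating the intensities as in Lemma \ref{exch}, and using Taylor's formula on each piece, we find that $\E\varphi(F)$ changes by at most $CNa^p\le C$.

We now have the Poisson placement of a list. Rounding its counts down, we obtain (a)--(d). By (a), (b) and the Cauchy--Schwarz inequality, the bound \eqref{perr} is $\prec\sqrt n$, so we may pass to the disjoint placement.
\end{proof}

We call \emph{class $k$} the set of the $c_k$ pairs of item $k$, and in each of these pairs we single out one site, the \emph{tip}. A change of gauge at the tips makes all the signs positive. Thus, with $H^0$ the background Hamiltonian,
$$F^0=F\Big(H^0+\sum_ky_kS_k\Big),\qquad S_k(\sigma)=\sum_{e\in\text{class }k}\sigma_e .$$

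\subsection*{An auxiliary system}

Let $\theta=a^{1/(10p+20)}$, and fix $K\ge2$ with $\theta^{2K}\le1/N$. By (c) and the pigeonhole principle, one of the numbers $V=na^{-5}\theta^{-10i}$, $0\le i\le p+1$, is such that no $c_k$ lies in $(V,V\theta^{-10}]$. We have $n\le V\prec n$ and $\sum c_ky_k^4\le V$. Call class $k$ \emph{big} if $c_k>V\theta^{-10}$, and \emph{small} otherwise. There are at most $p+1$ big classes, and the small ones contain at most $CV$ pairs in total.

Let $w=\lceil V\theta^{-5}\rceil$. To each big class $k$ we attach two groups $X_k,X_k'$ of new pairs, all disjoint from each other and from the classes. Each group contains, for each $j\le K$, $w$ pairs with independent couplings $j\theta g$. We call these bonds the \emph{probe}. Its total variance is at most $CV\theta^{-3}$.

Let $\tilde H^1$ be obtained from $H^0$ by deleting all the couplings at the tips of small classes and adding the probe. Let $H^1$ be obtained from $\tilde H^1$ by also deleting the couplings between any two tips of big classes. From now on $y$, $z$ and $S$ denote vectors indexed by the big classes. We set
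$$G(z)=F(H^1+z\cdot S),\qquad\lambda(z)=\E G(z),$$
with Gibbs average $\gb\cdot_z$, and we define $\tilde G(z)$ likewise from $\tilde H^1$. Finally, let
$$T_k=\big(V\theta^{-4}/c_k\big)^{1/2},\qquad Y_k=y_k+2T_k,\qquad B_i=\{z:|z_k-y_k|\le iT_k\text{ for all }k\}.$$
Then $c_kY_k^4\le CV$ and $Y_k\le C\theta^{5/2}\le\theta$. Hence $X_k$ and $X_k'$ each satisfy \eqref{comp} for class $k$, at any amplitude in $[-Y_k,Y_k]$.

Fix $\delta\prec\sqrt n$ larger than $\sqrt V\theta^{-2}$, than $(\sum c_k)^2/N$, and than the bound \eqref{perr} for the lists used below. These lists consist of the big classes, with amplitudes at most $Y_k$, and of boundedly many items with counts at most $4w$ and amplitudes at most $K\theta$. Such a $\delta$ exists by (b). Note that $\delta\log^2N=o(V)$, and that Lemma \ref{crude} gives
\begin{equation}\label{tilde}
\nm{G(z)-\tilde G(z)}\le C\delta .
\end{equation}
Let $t_k=\sqrt{\delta/c_k}$, which is $o(T_k)$, and let $\mathbf e_k$ be the coordinate vectors.

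\begin{lem}\label{reg}
(i) For $z\in B_2$, $\nm{(G(z)-G(y))^\circ}\le C\delta$.

(ii) For $z\in B_1$, $\lambda(z+t_k\mathbf e_k)-2\lambda(z)+\lambda(z-t_k\mathbf e_k)\le C\delta$.
\end{lem}

\begin{proof}
By \eqref{tilde} we may work with $\tilde G$, which is the free energy of a disjoint placement.

Fix $k$. A \emph{block} consists of $w'\le w$ pairs of $X_k$ of each type $j$, possibly together with class $k$. In the latter case we require that $w'$ and the amplitude of the class satisfy \eqref{comp}. Multiply the couplings of the block by an affine function $\ell(\tau)\in[-2,2]$, leave the others fixed, and call the free energies $G_\tau$, $\tau=-1,0,1$. Let $\Delta$ be $(\ell')^2$ times the total variance of the block before multiplication. We claim that
\begin{equation}\label{block}
\nm{(G_1-G_{-1})^\circ}\le C(\delta+\sqrt\Delta),\qquad\E[G_1-2G_0+G_{-1}]\le C(\delta+\Delta).
\end{equation}

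Indeed, view the three systems as one disjoint placement with couplings in $\R^3$. Every big class has its own companions: those in the block if the class belongs to it, and its group $X'$ otherwise. Pass to the Poisson placement by Lemma \ref{place}, remove all the classes by Lemma \ref{exch}, and return to the disjoint placement. These steps change the means by at most $C\delta$. They also preserve, up to a constant factor, any bound of the form $\nm{G_1-G_{-1}-m}\le t$ with $t\ge\delta$. The new systems are Gaussian, of the form $H+\tau H'$, and $\Var H'(\sigma)\le\Delta$ because Lemma \ref{exch} preserves the total variance. Changes of gauge act transitively on the cube and preserve the law of $(H,H')$. Lemma \ref{prek} now gives \eqref{block}.

(i) It suffices to change one coordinate, from $z_k$ to $z_k'$. We do so in three moves. First, scale $X_k$ alone from the factor $1$ to $z_k/Y_k$. Next, scale the block formed by $X_k$ and class $k$, taken with amplitude $Y_k$, from $z_k/Y_k$ to $z_k'/Y_k$. Last, scale $X_k$ alone from $z_k'/Y_k$ to $1$. In each move $\Delta\le C(V\theta^{-3}+c_kT_k^2)\le C\delta^2$.

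(ii) Suppose first that $c_kz_k^2\le16\delta$. By Lemma \ref{crude}, with the random signs restored, the three means are within $C\delta$ of the mean at $z_k=0$.

Otherwise, let $\kappa=t_k/z_k\in[-\frac14,\frac14]$ and $w'=\lceil Ac_kz_k^4\theta^{-4}\rceil$. The total variance of class $k$ and of $w'$ pairs of $X_k$ of each type is at most $Cc_kz_k^2$. Let $\Lambda(x,u)$ be the mean free energy when the class has amplitude $x$ and these pairs are scaled by $u$. As $\Lambda$ is convex,
$$\Lambda(z_k\pm t_k,1)\le\tfrac12\Lambda\big((1\pm2\kappa)z_k,1\pm2\kappa\big)+\tfrac12\Lambda(z_k,1\mp2\kappa).$$
Add these two inequalities, and apply \eqref{block} to the block with the class and to the block without it. In both cases $\Delta\le C\kappa^2c_kz_k^2=C\delta$.
\end{proof}

We deduce that, in the auxiliary system, fixing the value of $S$ costs little.

\begin{lem}\label{local}
(i) On $B_2$, the Hessian of $\lambda$ is at least $c_0\,\mathrm{diag}(c_k)$, for some constant $c_0>0$.

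(ii) If $z\in B_1$ and $u=\nabla\lambda(z)$ is a possible value of $S$, then
$$\E\big[-\log\gb{\one_{S=u}}_z\big]\le C\delta\log^2N .$$
\end{lem}

\begin{proof}
Condition $\gb\cdot_z$ on all the spins except the tips of big classes. The variables $\sigma_e$ of these classes then become independent. For a pair $e=\{i,j\}$ of class $k$ with tip $j$, the field acting on $\sigma_e$ is $h_j=z_k+\sigma_i\eta_j$, where $\eta_j=\sum_lx_{jl}\sigma_l$ involves the couplings of $H^1$ at $j$. For fixed $\sigma$, the $\eta_j$ are independent centered Gaussians of variance at most $\beta^2$.

(i) The Hessian is the expected Gibbs covariance of $S$. It dominates the expected conditional covariance, which is diagonal with entries $\sum_j\E\gb{\sech^2h_j}_z$. With $\gb\cdot_j$ the average without the site $j$, Jensen's inequality gives
$$\E\gb{\sech^2h_j}_z=\E\frac{\gb{\sech h_j}_j}{\gb{\cosh h_j}_j}\ge\big(\E\gb{\cosh h_j}_j\big)^{-2}\ge c_0 .$$

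(ii) The two numbers $\lambda(z\pm t_k\mathbf e_k)-\lambda(z)\mp t_ku_k$ are nonnegative, and their sum is at most $C\delta$ by Lemma \ref{reg}(ii). By Lemma \ref{reg}(i), with probability at least $1-CN^{-10}$,
\begin{equation}\label{e1}
\log\gb{e^{\pm t_k(S_k-u_k)}}_z\le\delta_1:=C\delta\log N\quad\text{for all big }k .
\end{equation}
Next, remove the tips of class $k$ and use $\cosh\ge1$ in the denominator of the Gibbs average. This gives $\E\gb{\exp\sum_j|h_j|}_z\le C^{c_k}$, the sum being over those tips. So, for a large constant $C_1$ and with probability at least $1-CN^{-10}$,
\begin{equation}\label{e2}
\gb{\one\{\textstyle\sum_j|h_j|>C_1c_k\}}_z\le1/N\quad\text{for all big }k .
\end{equation}

Assume \eqref{e1} and \eqref{e2}, and let $m_k$ be the conditional mean of $S_k$. The conditional variance is at most $c_k=o(\delta_1^2/t_k^2)$. By the inequalities of Markov and Chebyshev, with Gibbs probability at least $1/2$ the conditioning spins satisfy, for all big $k$,
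$$|m_k-u_k|\le r_k:=3\delta_1/t_k=o(c_k),\qquad\textstyle\sum_j|h_j|\le C_1c_k .$$
Fix such spins. At least half of the fields of class $k$ are bounded by $2C_1$. Hence there is $\tau$, with $|\tau|\le Cr_k/c_k$, such that adding $\tau$ to all these $c_k$ fields makes the mean of $S_k$ equal to $u_k$.

When the mean of a sum of independent Bernoulli variables is an integer, it is a mode \cite{D}. So the tilted probability of $S_k=u_k$ is at least $1/(c_k+1)$. By Jensen's inequality, the untilted probability is at least
$$\frac{e^{-\tau(u_k-m_k)}}{c_k+1}\ge\frac{e^{-Cr_k^2/c_k}}{c_k+1}\ge e^{-C\delta\log^2N}.$$
Multiplying over the big classes gives the required bound under \eqref{e1} and \eqref{e2}. The complementary event contributes $O(1)$, since $\log\gb{\one_{S=u}}_z$ is $O(N^2)$ in $L^2$.
\end{proof}

\subsection*{Comparison of the fluctuations: Theorem \ref{t2}}

For each possible value $s$ of $(S_k)_{k\le m}$, let $O_s$ be the set of configurations where it is taken, and let $u=u(s)$ be the vector of its big coordinates. There are at most $(N+1)^m$ such sets, and $m\log(N+1)\prec1$.

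Consider the group generated by the flip of a spin outside the classes, the simultaneous flip of both spins of a pair in a class, and the permutations of the pairs within a class that send tips to tips. It acts transitively on $O_s$ and preserves the joint law of $(H^0,H^1)$. Since $\Var(H^1-H^0)(\sigma)\le CV\theta^{-3}$, Lemmas \ref{prek} and \ref{crude} give
$$F_{O_s}(H^0)=F_{O_s}(H^1)+b_s+\rho_s,\qquad\nm{\rho_s}\le C\delta,\qquad|b_s|\le CV\theta^{-3},$$
with $b_s$ deterministic. The small tips are isolated in $H^1$. Therefore, for every $z$,
$$F_{O_s}(H^1)+\sum_{k\le m}y_ks_k=A_s+\log\gb{\one_{S=u}}_z+G(z)-(z-y)\cdot u ,$$
where $A_s$ is deterministic and depends only on the small coordinates of $s$. Define
$$R(u)=\max_{z\in B_1}\big[(z-y)\cdot u-\lambda(z)+\lambda(y)\big],$$
and let $z(u)$ be the maximizer. With $a_s=A_s+b_s-R(u)$, the last three displays and Lemma \ref{reg}(i) yield
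\begin{equation}\label{key}
F_{O_s}(H^0)+\sum_{k\le m}y_ks_k=G(y)+a_s+\log\gb{\one_{S=u}}_{z(u)}+\rho_s',\qquad\nm{\rho_s'}\le C\delta .
\end{equation}

Let $s^*$ maximize the deterministic quantity $a_s$, and let $u^*=u(s^*)$. We claim that $z(u^*)$ is interior to $B_1$. Suppose not. Evaluating the strongly concave function defining $R(u^*)$ at the midpoint of $y$ and $z(u^*)$, we get from Lemma \ref{local}(i)
$$R(u^*)\ge\tfrac14c_0\min_kc_kT_k^2=\tfrac14c_0V\theta^{-4}.$$
On the other hand, there is a possible value $u^0$ of $S$ within distance $1$ of $\nabla\lambda(y)$ in each coordinate. By convexity, $R(u^0)\le\sum T_k\le C$. Replacing $u^*$ by $u^0$ in $s^*$ leaves $A_s$ unchanged and changes $b_s$ by at most $CV\theta^{-3}$. This increases $a_s$, a contradiction.

Thus $\nabla\lambda(z(u^*))=u^*$, and Lemma \ref{local}(ii) applies. Now $F^0$ is the logarithm of the sum over $s$ of the exponentials of \eqref{key}. Bounding this sum below by the term $s^*$, and above by its largest term times the number of terms, we obtain
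$$\log\gb{\one_{S=u^*}}_{z(u^*)}+\rho'_{s^*}\le F^0-G(y)-a_{s^*}\le\max_s|\rho_s'|+m\log(N+1).$$
Both sides are $\prec\sqrt n$ in $L^1$. With \eqref{tilde}, this gives $d(F^0,\tilde G(y))\prec\sqrt n$.

\medskip
It remains to remove the big classes from $\tilde G(y)$. By Lemmas \ref{place} and \ref{exch}, used as in the proof of \eqref{block}, $\tilde G(y)$ is within distance $C\delta$ of the free energy of a system with independent centered Gaussian couplings. Their variances $v_e$ vanish at the small tips. On the $M'$ other pairs they equal $s_0^2+\sum_{\rm big}c_ky_k^2/M'$, apart from probe bonds of total variance at most $CV\theta^{-3}$. We have $M-M'\le CNV$ and $\sum_{\rm small}c_ky_k^2\le CV\log^2N$, so (d) gives
$$\sum_e|v_e-\beta^2/N|\prec n .$$
Apply Lemma \ref{prek} on the whole cube, with
$$H=\frac\beta{\sqrt N}\sum_eg_e\sigma_e,\qquad H'=\sum_e\Big(\sqrt{v_e}-\frac\beta{\sqrt N}\Big)g_e\sigma_e .$$
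The variance of $H'$ is at most $\sum_e|v_e-\beta^2/N|$. Hence $d(\tilde G(y),F_N(\beta,g))\prec\sqrt n$. Together with Proposition \ref{red}, this proves Theorem \ref{t2}.\qed

\subsection*{Lower bound on the fluctuations: Theorem \ref{t3}}

We follow the coupling method of Chatterjee \cite{C19}. By Lemma \ref{sym} it is enough to treat a symmetric $\xi$. Let $I=\{x:\sqrt N<|x|\le2\sqrt N\}$ and $\pi=\PP(\xi\in I)$. For a small constant $\kappa$, set $q=\kappa\sqrt{\pi/M}$ and $L=Mq$. Then $L$ is of order $\kappa\sqrt{\nu_N}$, and we may assume $L\ge1$.

Independently with probability $q$, replace each $\xi_e$ by a sample from its law conditioned on $I$. Call $F$ and $F'$ the free energies before and after. The chi-square divergence between the two environments is at most $e^{Mq^2/\pi}-1$, so their total variation distance is at most $C\kappa$.

We estimate $\E F'-\E F$ by changing one law at a time. Let $e=\{i,j\}$, and let $\gb\cdot$ be the Gibbs average with $x_e=0$. Giving $e$ the coupling $\pm y$ increases the free energy on average by
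$$\tfrac12\log\big(1+(1-\gb{\sigma_e}^2)\sinh^2y\big).$$
As in Lemma \ref{local}(i), $1-\gb{\sigma_e}^2\ge\gb{\cosh\eta}_j^{-2}$, where $\eta$ is the field at $j$. The couplings at $j$ are symmetric with variance at most $C/N$. With probability bounded below they are all at most $1$ in absolute value, and on this event $\gb{\cosh\eta}_j$ has bounded expectation. So $\E(1-\gb{\sigma_e}^2)$ is bounded below. A coupling with $|y|\ge\beta$ therefore gains a positive constant, while an original one gains at most $\beta/\sqrt N$. Consequently, for a constant $c_1>0$,
$$\E(F'-F)\ge c_1L,\qquad\E(F'-F)^2\le CL^2,$$
the second bound holding because $F$ is $1$-Lipschitz in each coupling.

By the Paley--Zygmund inequality, $\PP(F'-F\ge c_1L/2)\ge p_0$, where $p_0>0$ does not depend on $\kappa$. For every $x$,
$$p_0\le\PP(|F-x|\ge c_1L/4)+\PP(|F'-x|\ge c_1L/4)\le2\,\PP(|F-x|\ge c_1L/4)+C\kappa .$$
It remains to choose $\kappa$ so that $C\kappa\le p_0/2$.\qed

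\subsection*{The limit law: Theorem \ref{t1}}

In case (i) we may assume $10/3<\alpha<4$. Then $1-\alpha/4<1/6$, and Theorem \ref{t2} shows that
$$\mathcal W_1\big(N^{-1/6}F_N(\beta,\xi)^\circ,N^{-1/6}F_N(\beta,g)^\circ\big)\to0 .$$
The second variable converges in law to $W_\beta$, and so does the first.

For (ii), suppose that $N^{-1/6}(F_N(\beta,\xi)-x_N)$ is tight. Theorem \ref{t3} forces $\nu_N=O(N^{1/3})$. Summing over $N,4N,16N,\dots$ gives $\PP(|\xi|>s)=O(s^{-10/3})$. Hence all the moments of order less than $10/3$ are finite.\qed

\section{Some consequences and limitations}

\subsection{The fluctuation exponent for power tails}
Suppose that $\xi$ satisfies \eqref{ass} and that $\PP(|\xi|>s)\sim Cs^{-\alpha}$, with $3.3<\alpha<4$. Then $\nu_N$ is of order $N^{2-\alpha/2}$. For $\beta>1$, Theorems \ref{t2} and \ref{t3} and the Gaussian result of \cite{O2} give
$$\E|F_N(\beta,\xi)^\circ|=N^{\max(1/6,\;1-\alpha/4)+o(1)} .$$
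For $\alpha<10/3$ this also shows that the exponent in Theorem \ref{t2} is optimal.

\subsection{Environments with a fourth moment}
If $\E\xi^4<\infty$, the symmetrized environment has the same first three moments as $g$. Replacing one coupling then costs $O(N^{-2})$, and Lemma \ref{sym} gives, at every temperature and without centering,
$$\mathcal W_1\big(F_N(\beta,\xi),F_N(\beta,g)\big)\le C ,$$
whatever the value of $\E\xi^3$. In zero field, the rate $N^{-1/2}$ of \cite{CH} for the mean free energy per spin thus becomes $N^{-1}$.

\subsection{What is not covered}
We do not settle the borderline case, in which $\xi$ has exactly the critical moment exponent $10/3$. Below this exponent we do not identify a limit law. Our constants depend on $\beta$, so the results do not pass to the ground state. Finally, the proofs use gauge invariance throughout and do not apply in an external field.

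\end{document}
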